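\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=2.7cm]{geometry}
\newtheorem{Definition}{Definition}
\newtheorem{Lemma}{Lemma}
\newtheorem{Proposition}{Proposition}
\newtheorem{Theorem}{Theorem}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\g}{\mathfrak g}
\newcommand{\h}{\mathfrak h}
\newcommand{\m}{\mathfrak m}
\newcommand{\z}{\mathfrak z}
\newcommand{\ft}{\mathfrak t}
\newcommand{\A}{\mathfrak A}
\newcommand{\CO}{\mathcal O}
\newcommand{\CH}{\mathcal H}
\newcommand{\CK}{\mathcal K}
\newcommand{\CM}{\mathcal M}
\newcommand{\CN}{\mathcal N}
\newcommand{\Q}{\mathcal Q}
\newcommand{\lm}{\lambda}
\newcommand{\bh}{\mathbf h}
\newcommand{\Ad}{\operatorname{Ad}}
\newcommand{\ad}{\operatorname{ad}}
\newcommand{\enp}{\hfill$\blacksquare$\par\medskip}

\begin{document}
\title{Strict Berezin quantization of coadjoint orbits\\ of arbitrary connected Lie groups}
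\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Landsman showed that Perelomov's coherent states define a strict quantization of each integral coadjoint orbit of a compact connected Lie group. We determine the exact range of this theorem. Let $\CO$ be any coadjoint orbit of any connected Lie group $G$. If $\CO$ has a $G$-invariant Riemannian metric, we construct irreducible unitary representations $U_k$ of the universal cover of $G$, and coherent states in them, whose Berezin quantization is strict. Dirac's condition holds with an error $O(\hbar)$, where $\hbar=1/k$. Neither integrality nor a polarization is needed.

Conversely, if $\CO$ has an equivariant strict quantization by positive contractions, with values in any $C^*$-algebras and with no assumption on rates of convergence, then $\CO$ has an invariant Riemannian metric.
\end{abstract}

\section{Introduction}

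Our purpose is to find all coadjoint orbits to which Berezin's method of quantization \cite{Ber} applies equivariantly. The starting point is a theorem of Landsman \cite[Thm.~2]{Lan}. Let $\CO=G\lm$ be an integral coadjoint orbit of a compact connected Lie group, and let $\Psi_k$ be a unit highest weight vector in the representation $U_k$ of highest weight $k\lm$. Perelomov's coherent states \cite{Per} define maps
\begin{equation}\label{ber}
\Q_{1/k}(f)=c_k\int_{\CO}f(x\lm)\,[U_k(x)\Psi_k]\,dx ,
\end{equation}
where $[\Phi]$ projects onto $\C\Phi$, $dx$ is the Liouville measure, and $c_k$ is fixed by $\Q_{1/k}(1)=1$. These maps are equivariant positive contractions, and Landsman proves that they form a strict quantization.

We drop both compactness and integrality. Our main result, Theorem \ref{main}, is that for an arbitrary coadjoint orbit $\CO$ of an arbitrary connected Lie group the following are equivalent: $\CO$ has an invariant Riemannian metric; $\CO$ has a strict quantization of the form (\ref{ber}), with irreducible projective representations $U_k$; $\CO$ has some equivariant strict quantization by positive contractions. Three lines of earlier work bear on this statement.

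The first is Berezin--Toeplitz quantization. It was developed for compact K\"ahler manifolds in \cite{BMS}, for compact symplectic manifolds in \cite{MM,Cha,CP} among others, and for large classes of non-compact complex manifolds in \cite{ILMM}. Closest to us is Kordyukov's theory for prequantizable symplectic manifolds of bounded geometry \cite{Kor}. It applies to \emph{integral} orbits with an invariant metric, and gives the asymptotics of products and commutators of Toeplitz operators on a spectral subspace of the Bochner Laplacian. For such orbits, what we add is that the quantization can be carried out in irreducible representations. In the K\"ahler case irreducibility follows from holomorphy \cite{Kob}, but already the regular elliptic orbits of $SO_0(4,1)$ have no invariant K\"ahler metric. We also mention the equivariant quantizations of Li \cite{Li}, which assume an invariant metric but do not preserve adjoints, and those of Schmitt \cite{Sch}, which use Fr\'echet algebras.

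The second is the theory of square-integrable representations. Their relation to orbits whose stabilizer is compact modulo the centre is well known for semisimple, nilpotent and algebraic groups \cite{HC,MW,Duf}, and associated coherent states were studied in \cite{MV}. We do not use this theory. Our representations are constructed directly, together with vectors that are localized well enough for estimates in operator norm.

The third is the discovery by Ioos, Kazhdan and Polterovich \cite{IKP} that a positive quantization of a closed symplectic manifold determines a Riemannian metric. They assume an expansion $\Q_\hbar(f)\Q_\hbar(g)=\Q_\hbar(fg+\hbar c(f,g))+O(\hbar^2)$ with $c$ bidifferential, and read off the metric from $c$. The definition of a strict quantization gives no expansion and no rate, so our converse needs a different argument.

Section 2 fixes the definitions and proves a general lemma on positive quantizations. Section 3 establishes two structural properties of orbits with an invariant metric. In Section 4 we construct the coherent states and prove irreducibility. Section 5 shows that their Berezin quantization is strict, with Landsman's theorem as a special case. Section 6 contains the converse, the main theorem, and examples showing that the hypotheses of the converse cannot be omitted.

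\section{On equivariant quantization}

We use the definition of \cite{Lan}, which goes back to Rieffel \cite{Rie}, with the test functions as classical observables. Inner products are linear in the second entry.

\begin{Definition}\label{strict}
Let $I\subseteq\R$ be locally compact and contain $0$ as an accumulation point. A strict quantization of a symplectic manifold $S$ is a continuous field of $C^*$-algebras $\{\A_\hbar\}_{\hbar\in I}$ with $\A_0=C_0(S)$, together with linear $*$-preserving maps $\Q_\hbar:C_c^\infty(S)\to\A_\hbar$, such that $\Q_0(f)=f$, each section $\hbar\mapsto\Q_\hbar(f)$ is continuous, and
\begin{equation}\label{dirac}
\lim_{\hbar\to0}\Big\|\frac i\hbar[\Q_\hbar(f),\Q_\hbar(g)]-\Q_\hbar(\{f,g\})\Big\|=0 .
\end{equation}
\end{Definition}

Continuity of the field implies
\begin{equation}\label{cont}
\lim_{\hbar\to0}\|\Q_\hbar(f)\|=\|f\|_\infty,\qquad
\lim_{\hbar\to0}\|\Q_\hbar(f)\Q_\hbar(g)-\Q_\hbar(fg)\|=0 .
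\end{equation}
Conversely, let $I=\{0\}\cup\{1/k:k\ge k_0\}$, and suppose that linear $*$-preserving maps satisfy (\ref{cont}) and have ranges generating the $\A_\hbar$. Then every polynomial in the sections $\Q(f)$ has continuous norm. So there is a unique continuous field for which these sections are continuous; see \cite[10.2.3, 10.3.2]{Dix} or \cite[Lemma 2]{Lan}.

\begin{Definition}
A strict quantization is of Berezin type if each $\Q_\hbar$ is positive and $\|\Q_\hbar(f)\|\le\|f\|_\infty$. If a group $G$ acts on $S$, the quantization is equivariant if for all $x\in G$ and $\hbar\in I$ there is a $*$-automorphism of $\A_\hbar$ sending $\Q_\hbar(f)$ to $\Q_\hbar(f\circ x^{-1})$ for all $f$.
\end{Definition}

Every quantization given by positive-operator-valued measures is of Berezin type. For an equivariant quantization of Berezin type, let $\CM_\hbar$ be the set of measures $\varphi\circ\Q_\hbar$ on $S$, where $\varphi$ runs through the positive functionals of norm at most $1$ on $\A_\hbar$. This is a $G$-invariant, weak-$*$ compact set of positive measures of mass at most $1$. The next lemma says that a small probability can be amplified, uniformly over arbitrary translates.

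\begin{Lemma}\label{amplify}
Consider an equivariant strict quantization of Berezin type. Let $K\subset\mathcal U\subset S$, with $K$ compact and $\mathcal U$ open, and let $l\in\mathbb N$ and $c,\epsilon>0$. For all sufficiently small $\hbar$ and all $x_0,\dots,x_l\in G$ the following holds. If $\mu(\bigcap x_i^{-1}K)\ge c$ for some $\mu\in\CM_\hbar$, then $\mu'(\bigcap x_i^{-1}\mathcal U)\ge1-\epsilon$ for some $\mu'\in\CM_\hbar$.
\end{Lemma}

Choose $\psi,\phi\in C_c^\infty(\mathcal U)$ with values in $[0,1]$, with $\psi=1$ on $K$ and $\phi\psi=\psi$. By (\ref{cont}), the number $\eta=\|\Q_\hbar(\phi^2)-\Q_\hbar(\phi)^2\|^{1/2}$ tends to $0$. It does not change if $\phi$ is replaced by $\phi_i=\phi\circ x_i$.

The map $\Q_\hbar$ extends to a completely positive contraction on $C_0(S)$, so it has a Stinespring form $V^*\pi(\cdot)V$ with $\|V\|\le1$. For $F\in C_0(S)$ this gives
\[
\|\Q_\hbar(\phi_iF)-\Q_\hbar(\phi_i)\Q_\hbar(F)\|=\|V^*\pi(\phi_i)(1-VV^*)\pi(F)V\|\le\eta\|F\|_\infty .
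\]
Put $\Phi=\prod\phi_i$ and $F=\prod\psi\circ x_i$, so that $\Phi F=F$. Splitting off one factor $\phi_i$ at a time from $\Phi$ and from $\Phi F$, we find
\[
\|\Q_\hbar(\Phi)\Q_\hbar(F)-\Q_\hbar(F)\|\le(2l+1)\eta .
\]
Since $\|\Q_\hbar(F)\|\ge c$, it follows that $\|\Q_\hbar(\Phi)\|\ge1-(2l+1)\eta/c$. A state attaining this norm gives $\mu'$. \enp

\section{Riemannian coadjoint orbits}

Let $G$ be a connected Lie group and write $x\theta$ for the coadjoint action. Let $\CO=G\lm$, and let $H$ be the stabilizer of $\lm$. We give $\CO$ the topology of $G/H$, and put $\dim\CO=2n$. For $X\in\g$ let $h_X(\theta)=\theta(X)$, and let $X_\CO$ be the vector field generated by $X$. As in \cite{Lan}, the Poisson bracket satisfies $\{h_X,h_Y\}=-h_{[X,Y]}$. We put $\xi_f=\{f,\cdot\}$ and $\omega(\xi_f,\xi_g)=\{f,g\}$. Then $\xi_{h_X}=X_\CO$, and $\omega(Y,Z)=-\lm([Y,Z])$ on $T_\lm\CO=\g/\h$. The orbit is integral if $H$ has a unitary character $\chi$ with $i\,d\chi=\lm|_\h$.

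\begin{Definition}
A coadjoint orbit is Riemannian if it has a $G$-invariant Riemannian metric.
\end{Definition}

All orbits of compact groups are Riemannian. So are the regular elliptic orbits of semisimple groups, the flat orbits of nilpotent groups, and the open orbits of the affine groups. Non-zero hyperbolic and nilpotent orbits of semisimple groups are not.

Until the end of Section 5 the orbit is Riemannian. We make a reduction. The set $\mathfrak a=\{X:h_X|_\CO=0\}$ is an ideal. In the universal cover $\tilde G$ it generates a closed normal subgroup, which acts trivially on $\CO$ and has a simply connected quotient. We replace $G$ by this quotient. Thus we assume that
\begin{equation}\label{reduced}
G\text{ is simply connected and }\CO\text{ spans }\g^* .
\end{equation}
An integral orbit remains integral, because $\lm$ vanishes on $\mathfrak a$. The centre $\z$ of $\g$ now has dimension at most $1$, and $\lm$ is injective on $\z$, since $h_X$ is constant for $X\in\z$.

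The functions $h_X$ are real analytic. So the supremum of $|h_X|$ over the unit ball of $\CO$ about $\lm$ is an $H$-invariant norm on $\g$, and the closure $\bar H$ of $\Ad(H)$ is compact. Fix an $H$-invariant decomposition $\g=\h\oplus\m$, and identify $\m$ with $T_\lm\CO$. By polar decomposition there is an invariant almost complex structure $J$ on $\CO$ for which $\langle\cdot,\cdot\rangle=\omega(\cdot,J\cdot)$ is a Riemannian metric. We use this metric, and extend it from $\m$ to an $H$-invariant inner product on $\g$. For $x,y\in G$, let $\rho(x,y)$ be the distance from $x\lm$ to $y\lm$.

The first lemma replaces integrality. Note that $H$ may have infinitely many components.

\begin{Lemma}\label{char}
There are unitary characters $\chi_k$ of $H$, $k\in\mathbb N$, such that $i\,d\chi_k-k\lm|_\h$ is bounded.
\end{Lemma}

A subscript $0$ denotes an identity component. The Lie algebra $\h$ has an invariant inner product, so $H_s=[H_0,H_0]$ is a compact connected normal subgroup of $H$. Let $H_1$ be the inverse image of $\bar H_0$ in $H$. It is open and normal, of finite index $r$. We claim that $H_1/H_s$ is abelian.

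By (\ref{reduced}), $\bar H$ acts on $G$ by automorphisms. These preserve $H$ and fix the centre $Z$ of $G$ pointwise. For $a\in\bar H_0$ and $h\in H_1$ put $c(a,h)=a(h)h^{-1}$. This lies in $H_0$ by connectedness, and $\Ad c(a,h)$ is the commutator of $a$ and $\Ad h$. As $\Ad(H_1)$ is dense in $\bar H_0$, the group $[\bar H_0,\bar H_0]$ lies in the closure of $\Ad(H_0)$. Being perfect, it lies in $\Ad(H_s)$. Hence $c(a,h)\in H_sZ$, and by connectedness $c(a,h)\in H_sZ_0$.

The identity $c(ab,h)=a(c(b,h))c(a,h)$ now shows that $a\mapsto c(a,h)H_s$ is a continuous homomorphism from the compact group $\bar H_0$ to $H_sZ_0/H_s$. Since $G$ is simply connected, $Z_0$ is a vector group, so this homomorphism is trivial. Taking $a\in\Ad(H_1)$ proves the claim.

Every character of $H_0/H_s$ therefore extends to $H_1/H_s$. The differentials of the characters of a connected abelian Lie group form a cocompact subgroup of the dual of its Lie algebra. As $\lm$ vanishes on $[\h,\h]$, there are characters $\psi_k$ of $H_1$ with $i\,d\psi_k=(k/r)\lm|_\h+O(1)$. Let $\chi_k$ be the determinant of the representation of $H$ induced from $\psi_k$. Then $d\chi_k$ is the sum of the $r$ conjugates of $d\psi_k$. Since $\lm$ is $H$-invariant, the lemma follows. \enp

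The second lemma is a quantitative form of properness of the coadjoint action near $\lm$. The slice used in its proof was suggested by the description of orbits with reductive stabilizer in \cite{DKT}.

\begin{Lemma}\label{proper}
There is a constant $C$ such that for $x\in G$ and $\xi,\eta\in\g^*$,
\[
x(\lm+\eta)=\lm+\xi\quad\text{implies}\quad\min(1,\rho(x,1))\le C(|\xi|+|\eta|).
\]
\end{Lemma}

Let $\ft$ be a maximal abelian subalgebra of $\h$. We first show that the normalizer of $\ft$ in $G$ acts on $\ft$ through a finite group. It permutes the weights of $\ft$ in $\g_\C$. Suppose that $x$ fixes all these weights, and let $X\in\ft$. Then $Z=\Ad(x)X-X$ lies in $\z$, so $\Ad(x^j)X=X+jZ$. Take a faithful finite-dimensional representation $\tau$ of $\g$, and integrate it to $G$. The spectrum of $\tau(X)+j\tau(Z)$ is independent of $j$, so $\tau(Z)$ is nilpotent. As $\ad X$ is semisimple on $\g$, the nilpotent part $\nu$ of $\tau(X)$ commutes with $\tau(\g)$, and hence with $\tau(x)$. Comparing nilpotent parts in $\tau(x)\tau(X)\tau(x)^{-1}=\tau(X)+\tau(Z)$ gives $\nu=\nu+\tau(Z)$. Thus $Z=0$, as required.

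Let $B$ be the Killing form of $\g$, and put $Y^\flat=B(Y,\cdot)\in\g^*$. On $\h$ the form $B$ is negative semidefinite with kernel $\z$. Put $N=\h^\flat$ if $\z=0$, and $N=\h^\flat+\R\lm$ otherwise. Restriction maps $N$ isomorphically onto $\h^*$, so $N$ is a complement to $T_\lm\CO=\h^\perp$. Hence $(X,\zeta)\mapsto\exp(X)(\lm+\zeta)$ is a local diffeomorphism from $\m\times N$ to $\g^*$ at the origin. It suffices to prove that
\begin{equation}\label{slice}
x(\lm+\zeta)=\lm+\zeta'\ \text{ with }\zeta,\zeta'\in N\text{ small}\quad\text{implies}\quad x\in H .
\end{equation}
Indeed, for small $\xi,\eta$ this gives $x\in\exp(X')H\exp(-X)$ with $|X|+|X'|\le C(|\xi|+|\eta|)$. For other $\xi,\eta$ the lemma is trivial.

If $\z\ne0$, restriction to $\z$ shows that $\zeta$ and $\zeta'$ contain the same multiple of $\lm$. After dividing by a scalar we may thus assume that $\zeta=Y^\flat$ and $\zeta'=Y'^\flat$, with $Y,Y'\in\h$ small. Multiplying $x$ on both sides by elements of $H_0$, we may take $Y,Y'\in\ft$.

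For small $Y$ the map $X\mapsto X(\lm+Y^\flat)$ from $\m$ to $\g^*/N$ is injective, while $X\in\h$ sends $\lm+Y^\flat$ to $[X,Y]^\flat\in N$. Since $\z\cap[\h,\h]=0$, the stabilizer of $\lm+Y^\flat$ in $\g$ is the centralizer $\h^Y$ of $Y$ in $\h$. Hence $\Ad(x)\h^Y=\h^{Y'}$. Both $\Ad(x)\ft$ and $\ft$ are maximal abelian in $\h^{Y'}$. After multiplying $x$ on the left by an element of $H_0$ fixing $Y'$, we may therefore assume that $x$ normalizes $\ft$.

Now $x\lm-\lm=T^\flat$, where $T=Y'-\Ad(x)Y\in\ft$. By the first paragraph, $T$ is small and $(x\lm-\lm)|_\ft$ belongs to a fixed finite set. So $T^\flat|_\ft=0$. This gives $T\in\z$ and $T^\flat=0$, which proves (\ref{slice}). \enp

\section{Almost holomorphic coherent states}

Fix characters $\chi_k$ as in Lemma \ref{char}; for an integral orbit take $\chi_k=\chi^k$. Let $\nu_k\in\g^*$ equal $i\,d\chi_k-k\lm$ on $\h$ and $0$ on $\m$, and put $\lm_k=k\lm+\nu_k$. The $\nu_k$ are bounded and $H$-invariant. From now on $k$ is large, and constants do not depend on $k$.

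Let $L_k$ be the line bundle over $\CO$ whose sections are the functions $u$ on $G$ with $u(xh)=\chi_k(h)^{-1}u(x)$. The group acts unitarily on $L^2(\CO,L_k)$ by $U(y)u(x)=u(y^{-1}x)$. The symbol $\int dx$ denotes integration over $\CO$ with respect to $\omega^n/n!$. For $Y\in\g$ put
\[
D_Yu(x)=\frac d{dt}\Big|_{t=0}u(x\exp tY)-i\lm_k(Y)u(x),\qquad D'_Yu=dU(Y)u+i\lm_k(Y)u ,
\]
and extend linearly to $\g_\C$. The $D_Y$ vanish for $Y\in\h$ and define an invariant unitary connection $\nabla$ on $L_k$. Its curvature is $-i(k\omega+\beta_k)$, where $\beta_k(Y,Z)=-\nu_k([Y,Z])$ is bounded. We write $\nabla''$ for the $(0,1)$ part of $\nabla$. From the definitions,
\begin{equation}\label{moment}
iD'_Xu(x)+iD_{\Ad(x^{-1})X}u(x)=(x\lm_k-\lm_k)(X)\,u(x).
\end{equation}

For small $Y\in\m$ put $\tilde u(Y)=e^{-i\lm_k(Y)}u(\exp Y)$. Let $Y,Z\in\m$, with $r=|Y|+|Z|$ small. By the Campbell--Hausdorff formula, $\exp Y\exp Z=\exp W\exp T$, where $W\in\m$ and $T\in\h$ are smooth in $(Y,Z)$ and $W+T=Y+Z+\frac12[Y,Z]+O(r^3)$. Hence $W=Y+Z+O(r^2)$, and
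\begin{equation}\label{bch}
u(\exp Y\exp Z)=\exp i\Big(\lm_k(Y+Z)-\frac k2\omega(Y,Z)+O(kr^3+r^2)\Big)\,\tilde u(W).
\end{equation}
Differentiating in either factor, we obtain for $Z\in\m_\C$
\begin{equation}\label{local}
\widetilde{D_Zu}\approx\partial_Z\tilde u-\frac{ik}2\omega(Y,Z)\tilde u,\qquad
-\widetilde{D'_Zu}\approx\partial_Z\tilde u+\frac{ik}2\omega(Y,Z)\tilde u ,
\end{equation}
with errors at most $C|Z|\big(|Y||d\tilde u|+(k|Y|^2+|Y|)|\tilde u|\big)$. The first main term for $Z\in\m^{0,1}$, and the second for $Z\in\m^{1,0}$, are both equal to
\begin{equation}\label{annih}
\partial_Z\tilde u+\frac k2\langle Y,Z\rangle\tilde u ,
\end{equation}
where $\langle\cdot,\cdot\rangle$ is extended bilinearly.

An integral operator on $L^2(\CO,L_k)$ has a kernel $A(x,y)$ on $G\times G$. We say that a sequence of kernels belongs to $\CK_s$ if, for some $a,C>0$,
\[
|A(x,y)|\le Ck^{n-s}e^{-a\sqrt k\,\rho(x,y)} .
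\]
The same notation is used for $\nabla A$, where the derivative acts on $x$. Balls in $\CO$ grow at most exponentially, so $\int e^{-a\sqrt k\rho(x,y)}dy=O(k^{-n})$. It follows that $\CK_s\CK_t\subset\CK_{s+t}$ and, by Schur's test, that operators in $\CK_s$ have norm $O(k^{-s})$. Multiplication of kernels by $\rho^je^{C\rho}$ maps $\CK_s$ into $\CK_{s+j/2}$.

\begin{Definition}\label{ah}
An almost holomorphic family is a sequence of non-zero orthogonal projections $P=P_k$ on $L^2(\CO,L_k)$, $k\ge k_0$, which commute with $U(G)$ and have smooth kernels satisfying
\[
P\in\CK_0,\qquad\nabla P\in\CK_{-1/2},\qquad\nabla''P\in\CK_0 .
\]
\end{Definition}

Let $\CH_k$ be the range of $P_k$, and $U_k$ the restriction of $U$ to it. Put $e_y=P(\cdot,y)$ and $e=e_1$, and let $c_k=P(1,1)=\|e\|^2$ and $\Psi_k=e/\|e\|$. Then $e_y=U_k(y)e$, and $U_k(h)\Psi_k=\chi_k(h)\Psi_k$ for $h\in H$. Each $u\in\CH_k$ is of class $C^1$, with $u(y)=(e_y,u)$. Thus the $U_k(x)\Psi_k$ are coherent states in Perelomov's sense, their rays are indexed by $\CO$, and
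\begin{equation}\label{resol}
c_k\int[U_k(x)\Psi_k]\,dx=1\quad\text{on }\CH_k .
\end{equation}
The kernel of the universal covering of the original group acts in $U_k$ through $\chi_k$. So $U_k$ is a projective representation of the original group, and a true one if the orbit was integral.

The coherent states of \cite{Lan} are an example. There $J$ is the K\"ahler structure, and $\phi(x)=(U_1(x)\Psi_1,\Psi_1)$ is a holomorphic section of $L_1$. Its modulus has a unique, non-degenerate maximum $1$ at $\lm$, where $\nabla\phi$ vanishes. Hence $|\phi|\le e^{-c\rho^2}$ and $|\nabla\phi|\le C\rho$, with $\rho=\rho(x,1)$. The reproducing kernel is $c_k\phi(y^{-1}x)^k$ by \cite[Lemma 3]{Lan}, and $c_k=O(k^n)$ by Weyl's dimension formula. The three estimates of Definition \ref{ah} follow.

In general we start from a Gaussian section as in \cite{Don}, and correct an approximate projection by functional calculus as in \cite{Cha}.

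\begin{Proposition}\label{exist}
An almost holomorphic family exists for every choice of $J$ and of the $\chi_k$.
\end{Proposition}

Let $\kappa$ be a smooth radial cut-off function on $\m$, equal to $1$ near $0$ and with small support. Let $\varepsilon$ be the section supported near $\lm$ with
\[
\tilde\varepsilon(Y)=(k/2\pi)^n\kappa(Y)e^{-k|Y|^2/4}.
\]
It satisfies $\varepsilon(hx)=\chi_k(h)^{-1}\varepsilon(x)$ and $\varepsilon(x^{-1})=\overline{\varepsilon(x)}$. So $E(x,y)=\varepsilon(y^{-1}x)$ is the kernel of an invariant self-adjoint operator. The Gaussian is annihilated by (\ref{annih}), so (\ref{local}) shows that $E\in\CK_0$, $\nabla E\in\CK_{-1/2}$ and $\nabla''E\in\CK_0$.

The kernel of $E^2$ is supported near the diagonal. We compute $e^{-i\lm_k(Y)}E^2(\exp Y,1)$ as an integral over $\exp Z$, $Z\in\m$; the Jacobian is $1+O(|Z|)$. By (\ref{bch}), the integrand differs from
\[
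(k/2\pi)^{2n}\exp\Big(-\frac k4|Y-Z|^2+\frac{ik}2\omega(Z,Y)-\frac k4|Z|^2\Big)
\]
by at most $Ck^{2n}(kr^3+r)e^{-ckr^2}$, where $r=|Y|+|Z|$. The displayed exponent equals $-\frac k4|Y|^2-\frac k2|Z|^2+\frac k2\langle Z,Y-iJY\rangle$, and $Y-iJY$ is isotropic. So the displayed function has integral $(k/2\pi)^ne^{-k|Y|^2/4}$ over $\m$. Consequently $F=E-E^2$ satisfies $|F|\le Ck^{n-1/2}e^{-c'k\rho^2}$.

Put $w=e^{\sqrt k\rho}$. The continuous invariant kernels for which
\[
\max\Big(k^{-n}\sup w|A|,\ \sup_x\int w|A|\,dy,\ \sup_y\int w|A|\,dx\Big)
\]
is finite form a Banach $*$-algebra under this norm. In it $E=O(1)$ and $F=O(k^{-1/2})$. Since $(E-\frac12)^2=\frac14(1-4F)$, the convergent series
\[
P=\frac12+\Big(E-\frac12\Big)(1-4F)^{-1/2}=E+\Big(E-\frac12\Big)\sum_{j\ge1}\binom{2j}jF^j
\]
defines a self-adjoint projection. It is non-zero, because $P(1,1)=(k/2\pi)^n(1+O(k^{-1/2}))$. Writing $F=E(1-E)$ in one factor of each term, we see that $P=EA$, with $A$ bounded in the algebra. So $P$ is smooth and inherits the three estimates from $E$. \enp

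Irreducibility will follow from the fact that a section which is almost holomorphic both from the left and from the right is nearly Gaussian. The relevant inequalities are
\begin{equation}\label{two}
\begin{array}{lll}
\|\nabla u\|\le C\sqrt k\,\|u\|,&\quad\|D'_Xu\|\le C\sqrt k\,|X|\,\|u\|&\quad(X\in\g),\\[3pt]
\|\nabla''u\|\le C\|u\|,&\quad\|D'_Zu\|\le C|Z|\,\|u\|&\quad(Z\in\m^{1,0}).
\end{array}
\end{equation}

\begin{Lemma}\label{gauss}
Let $u_k,u_k'\in L^2(\CO,L_k)$ be $C^1$ unit vectors, given for infinitely many $k$. Suppose that both sequences satisfy (\ref{two}), possibly for two different choices of $J$. Then $\liminf|(u_k,u_k')|>0$.
\end{Lemma}

Write $u=u_k$. At a point $x$ where $u(x)\ne0$, define $\xi,\eta\in\g^*$ by
\[
\xi(X)=\operatorname{Re}\frac{iD'_Xu(x)}{u(x)},\qquad\eta(X)=-\operatorname{Re}\frac{iD_Xu(x)}{u(x)} .
\]
Then (\ref{moment}) says that $x(\lm_k+\eta)=\lm_k+\xi$. Divide by $k$ and apply Lemma \ref{proper}. With $X_j$ a basis of $\g$, this gives
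\[
\min(1,\rho(x,1))\,|u(x)|\le\frac Ck\Big(|u|+|\nabla u|+\sum_j|D'_{X_j}u|\Big)(x)
\]
at every point. By (\ref{two}), the right-hand side has $L^2$ norm $O(k^{-1/2})$. Hence, for $k\ge R^2$,
\begin{equation}\label{tight}
\int_{\rho(x,1)\ge R/\sqrt k}|u_k|^2\,dx\le C/R^2 .
\end{equation}

Put $v_k(Y)=k^{-n/2}\tilde u_k(Y/\sqrt k)$. By (\ref{local}) and the bound on $\nabla u_k$, the $v_k$ are bounded in the Sobolev space $H^1$ of every ball in $\m$. A subsequence converges in $L^2_{\rm loc}$ to a function $v$, and $\|v\|=1$ by (\ref{tight}). Now divide (\ref{local}) by $\sqrt k$. On each fixed ball in the rescaled variable, the errors tend to $0$ in $L^2$. The second line of (\ref{two}) and (\ref{annih}) then give
\[
\partial_Zv+\tfrac12\langle Y,Z\rangle v=0
\]
for $Z\in\m^{0,1}$ and for $Z\in\m^{1,0}$, and so for all $Z$. Thus $v$ equals $(2\pi)^{-n/2}e^{-|Y|^2/4}$ up to a constant phase.

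The same argument applies to $u_k'$, and it can be started from any subsequence. In view of (\ref{tight}), $|(u_k,u_k')|$ tends to the inner product of two positive Gaussians. \enp

\begin{Theorem}\label{irred}
Let $\CO$ be a Riemannian coadjoint orbit, and $P_k$ an almost holomorphic family. For all large $k$ the representation $U_k$ is irreducible. Any other such family with the same characters $\chi_k$, for any choice of $J$, gives equivalent representations for all large $k$.
\end{Theorem}

Let $T$ be a bounded operator on $\CH_k$ commuting with $U_k(G)$, and put $u=Te$. We show that $u$ satisfies (\ref{two}), with $C$ independent of $T$. The bounds on $\nabla u$ and $\nabla''u$ follow from $u=Pu$. Since $e_y(x)=\overline{P(y,x)}$, we have $D'_Xe(x)=\overline{(D_{\bar X}P)(1,x)}$ for $X\in\g_\C$. So $D'_Xe$ belongs to $\CH_k$, and its $L^1$ norm is at most $C\sqrt k|X|$ in general, and at most $C|X|$ if $X\in\m^{1,0}$. For $v\in\CH_k\cap L^1$ we have $v=\int v(y)e_y\,dy$, and therefore
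\[
\|Tv\|=\Big\|\int v(y)\,U_k(y)u\,dy\Big\|\le\|v\|_{L^1}\|u\| .
\]
Taking $v=D'_Xe$, so that $Tv=D'_Xu$, gives the other two bounds.

If $U_k$ is reducible, let $T$ project onto a proper non-zero closed invariant subspace. Since $e$ is cyclic, $Te$ and $(1-T)e$ are non-zero. They are orthogonal and satisfy (\ref{two}). By Lemma \ref{gauss}, this happens for only finitely many $k$.

For a second family $P'_k$, the same lemma gives $(\Psi_k,\Psi_k')\ne0$ for large $k$. Then $P'_kP_k$ is a non-zero intertwiner between two irreducible representations. \enp

Although it is not needed below, one can arrange that the momentum $\lm_k'(X)=i(\Psi_k,dU_k(X)\Psi_k)$ is exactly $\lm_k(X)$, as it is for highest weight vectors. The difference $\lm_k'-\lm_k$ is real and $H$-invariant, vanishes on $\h$, and is bounded by (\ref{two}). The map $Y\mapsto Y\lm$ is an isomorphism between the $H$-fixed parts of $\m$ and of $\h^\perp$. By the inverse function theorem there is thus an $H$-fixed $Y_k=O(1/k)$ in $\m$ such that $z=\exp Y_k$ sends $\lm_k'$ to $\lm_k$. Right translation by $z$ is a multiple of a unitary commuting with $U(G)$. Conjugating $P_k$ by it preserves Definition \ref{ah}, because $\Ad z=1+O(1/k)$, and changes the momentum to $\lm_k$. For an integral orbit, $1/k$ times the momentum map is then a left inverse of $x\lm\mapsto[U_k(x)\Psi_k]$, as in \cite[Thm.~1]{Lan}.

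\section{Berezin quantization of Riemannian orbits}

Fix an almost holomorphic family. Its Berezin quantization (\ref{ber}) is $\Q_{1/k}(f)=PfP$, acting on $\CH_k$. It is positive and contractive, and it is equivariant under conjugation by $U_k(x)$. Let $|f|_j$ be the supremum over $\CO$ of the covariant derivatives of $f$ of order at most $j$.

\begin{Theorem}\label{suff}
Let $\CO$ be a Riemannian coadjoint orbit. The Berezin quantization of any almost holomorphic family is strict on $I=\{0\}\cup\{1/k:k\ge k_0\}$, with $\A_{1/k}$ the algebra of compact operators on $\CH_k$. For $f,g\in C_c^\infty(\CO)$ and large $k$,
\begin{gather}
\|f\|_\infty-Ck^{-1/2}|f|_1\le\|\Q_{1/k}(f)\|\le\|f\|_\infty,\label{e1}\\
\|\Q_{1/k}(f)\Q_{1/k}(g)-\Q_{1/k}(fg)\|\le Ck^{-1}|f|_1|g|_1,\label{e2}\\
\|ik[\Q_{1/k}(f),\Q_{1/k}(g)]-\Q_{1/k}(\{f,g\})\|\le Ck^{-1}|f|_3|g|_3 .\label{e3}
\end{gather}
\end{Theorem}

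Write $\Q=\Q_{1/k}$. By (\ref{ber}), $\Q(f)$ is compact. An operator $T$ commuting with all $\Q(f)$ commutes with every $[e_x]$. So $Te_x=t(x)e_x$, and $(t(x)-t(y))(e_x,e_y)=0$. Hence $t$ is locally constant, and $T$ is a scalar by (\ref{resol}). The range of $\Q$ therefore generates the compact operators. By Section 2, it remains to prove the three estimates.

The expectation of $\Q(f)$ in $U_k(y)\Psi_k$ is $c_k^{-1}\int|P(x,y)|^2f(x\lm)\,dx$. Here $c_k^{-1}|P(\cdot,y)|^2$ has integral $1$, and $|P|\le c_k$. So the expectation differs from $f(y\lm)$ by at most $|f|_1\int|P|\rho\,dx\le Ck^{-1/2}|f|_1$. This proves (\ref{e1}). The kernel $(f(x\lm)-f(y\lm))P(x,y)$ of $[f,P]$ lies in $\CK_{1/2}$, and $\Q(fg)-\Q(f)\Q(g)=P[P,f][g,P]P$. This proves (\ref{e2}).

For (\ref{e3}) we compare $\Q(f)$ with the Kostant--Souriau operator $K_f=f-\frac ik\nabla_{\xi_f}$, following an idea used in \cite{Tuy,Cha}. We may take $f,g$ real, with $|f|_3,|g|_3\le1$. Then $K_f$ is formally self-adjoint, and the formula for the curvature gives
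\begin{equation}\label{ks}
[K_f,K_g]=-\frac ikK_{\{f,g\}}+\frac i{k^2}\beta_k(\xi_f,\xi_g).
\end{equation}
Near any given point, $K_f$ is close to a generator of $G$. For $y\in G$, choose $X=X(y)\in\Ad(y)\m$ with $X_\CO(y\lm)=\xi_f(y\lm)$. By cutting a geodesic into pieces of length at most $1$, we see that $\|\Ad(x^{-1}y)\|\le Ce^{C\rho(x,y)}$. Hence
\begin{equation}\label{growth}
|\Ad(x^{-1})X|+\sum_{j\le3}|\nabla^jh_X(x\lm)|\le Ce^{C\rho(x,y)} .
\end{equation}

\begin{Lemma}\label{freeze}
Let $A$ be a sequence of smooth kernels with $A\in\CK_0$ and $\nabla A\in\CK_{-1/2}$. Then
\[
[K_f,A](x,y)-\frac ik\,[dU(X(y)),A](x,y)\in\CK_1 .
\]
\end{Lemma}

Fix $y$. Let $b=f-h_X-\text{const}$, with the constant chosen so that $b(y\lm)=0$. Also $db(y\lm)=0$. So by (\ref{growth}), $|b|\le C\rho^2e^{C\rho}$ and $|\xi_b|\le C\rho e^{C\rho}$ at $x\lm$, where $\rho=\rho(x,y)$. By (\ref{moment}), $K_f-\frac ikdU(X)$ differs by a constant from the formally self-adjoint operator
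\[
M=b-\frac ik\nabla_{\xi_b}-\frac1k(x\nu_k)(X).
\]
The kernel of $[M,A]$ at $(x,y)$ is $(MA)(x,y)-\overline{(MA^*)(y,x)}$. At the point $y$, the operator $M$ is multiplication by a number that is $O(1/k)$. Therefore
\[
|[M,A](x,y)|\le Ce^{C\rho}\big((\rho^2+k^{-1})|A(x,y)|+k^{-1}\rho\,|\nabla A(x,y)|\big),
\]
which proves the lemma. \enp

Since $P$ is invariant, the lemma gives
\begin{equation}\label{KP}
[K_f,P]\in\CK_1 .
\end{equation}
Next put $R_g=-iP\nabla_{\xi_g}P$, so that $T_g:=PK_gP=\Q(g)+R_g/k$. Write $\xi_g=V+\bar V$, with $V$ of type $(0,1)$. An integration by parts gives
\[
iR_g(x,y)=(e_x,\nabla_Ve_y)-(\nabla_Ve_x,e_y)-(e_x,(\operatorname{div}\bar V)e_y).
\]
As $P$ and $\nabla''P$ lie in $\CK_0$, it follows that
\begin{equation}\label{Rg}
|R_g(x,y)|\le Ck^{2n}\int e^{-a\sqrt k(\rho(x,z)+\rho(z,y))}\big(|dg|+|\nabla^2g|\big)(z\lm)\,dz .
\end{equation}
Thus $R_g\in\CK_0$, and $\nabla R_g=(\nabla P)R_g\in\CK_{-1/2}$. The map $g\mapsto R_g$ is equivariant, so $[dU(X),R_g]=-R_{\{h_X,g\}}$. Apply (\ref{Rg}) to $\{h_X,g\}$, with $X=X(y)$. By (\ref{growth}), we find that $[dU(X(y)),R_g](x,y)\in\CK_0$. Lemma \ref{freeze} now gives $[K_f,R_g]\in\CK_1$.

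Hence $[T_f,R_g]=P[K_f,R_g]P=O(1/k)$, and likewise with $f$ and $g$ exchanged. Since $R_f$ and $R_g$ are bounded,
\[
[\Q(f),\Q(g)]=[T_f,T_g]+O(k^{-2}).
\]
By (\ref{KP}), $(1-P)K_fP=O(1/k)$. So $T_fT_g=(K_fP)^*K_gP+O(k^{-2})$. As an identity of quadratic forms, (\ref{ks}) extends to $C^1$ sections, because $f$ and $g$ have compact support. It gives
\[
[T_f,T_g]=-\frac ikT_{\{f,g\}}+O(k^{-2})=-\frac ik\Q(\{f,g\})+O(k^{-2}),
\]
where the last step uses (\ref{Rg}) for $\{f,g\}$. This proves (\ref{e3}) and Theorem \ref{suff}. \enp

By the example after Definition \ref{ah}, this contains Landsman's theorem, for the same maps. Definition \ref{strict} does not require the range of $\Q_{1/k}$ to be dense in $\A_{1/k}$, and we do not claim that it is.

\section{The necessity of an invariant metric}

In this section $\CO$ is an arbitrary coadjoint orbit of a connected Lie group. We fix a Euclidean norm on $\g^*$, write $\|x\|$ for the operator norm of $x\in G$ on $\g^*$, and put $l=\dim\g$. Choose a smooth map $s$ from a neighbourhood of $\lm$ in $\CO$ to $G$, with $s(p)\lm=p$ and $s(\lm)=1$. Let $\CN$ be an open neighbourhood of $\lm$ that is relatively compact in the domain of $s$, and put
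\[
B_r=\{p\in\CN:|p-\lm|\le r\}.
\]
For small $r$ these sets form a basis of compact neighbourhoods of $\lm$ in $\CO$. The first lemma is needed because $\CO$ may fail to be embedded in $\g^*$.

\begin{Lemma}\label{return}
For all small $r$, if $p\in B_r$, $h\in H$ and $|hp-\lm|\le r$, then $hp\in B_r$.
\end{Lemma}

Let $G'$ be the commutator subgroup. The derived algebra of a linear Lie algebra is algebraic \cite[Cor.~7.9]{Bor}. So $G'$ acts on $\g^*$ as the identity component of a real algebraic group, and $G'\lm$ is an embedded submanifold.

Suppose that $p_j\to\lm$ in $\CO$ and $h_jp_j\to\lm$ in $\g^*$, with $h_j\in H$. Put $w_j=s(p_j)$, so that $w_j\to1$. The points $w_j^{-1}h_jp_j=w_j^{-1}h_jw_jh_j^{-1}\lm$ lie in $G'\lm$ and tend to $\lm$ in $\g^*$. They therefore tend to $\lm$ in $G'\lm$, and hence in $\CO$. So $h_jp_j\to\lm$ in $\CO$, which implies the lemma. \enp

The key step produces, at a fixed value of $\hbar$, a state that remains localized under a whole subgroup of the stabilizer.

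\begin{Lemma}\label{trap}
Suppose that $\CO$ has an equivariant strict quantization of Berezin type. Let $\Gamma\subset H$ be a finitely generated subgroup, let $0<\epsilon<1/2$, and let $r$ be small. For every sufficiently small $\hbar$ there is $\mu\in\CM_\hbar$ with
\[
\mu(\{p:\Gamma p\subset B_r\})\ge1-\epsilon .
\]
\end{Lemma}

Let $\Sigma$ be a finite symmetric generating set containing $1$, and put $b=\max_{\sigma\in\Sigma}\|\sigma\|$ and $\vartheta=2^{1/(4l)}$. Take $r$ so small that $B_r$ is compact, Lemma \ref{return} holds, and
\[
\|s(p)^{\pm1}\|\le\vartheta,\qquad s(p)^{-1}B_r\subset\CN\qquad(p\in B_r).
\]
Put $\delta=r/(4bl)$, and partition $B_r$ into $q$ Borel sets of diameter at most $\delta/4$.

For $\bh=(h_1,\dots,h_l)\in H^l$ put $h_0=1$, and
\[
E_t(\bh)=\bigcap_{i=0}^lh_i^{-1}B_t,\qquad
\Delta(\bh)=\max_{|X_i|\le1}|\det(X_1\circ h_1,\dots,X_l\circ h_l)| ,
\]
where the $X_i\in\g$ are viewed as functionals on $\g^*$. Call $\bh$ \emph{occupied} if $\mu(E_\delta(\bh))\ge1-\epsilon$ for some $\mu\in\CM_\hbar$. For small $\hbar$ the tuple $(1,\dots,1)$ is occupied, by (\ref{cont}). By Lemma \ref{amplify}, for small $\hbar$ and every $\bh$,
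\begin{equation}\label{occ}
\mu(E_{\delta/2}(\bh))\ge\tfrac12q^{-l-1}\text{ for some }\mu\in\CM_\hbar\quad\text{implies that $\bh$ is occupied}.
\end{equation}
Fix such an $\hbar$. We show that for every $m$ the set $F_m=\{p:\Sigma^mp\subset B_r\}$ has measure at least $1-\epsilon$ for some element of $\CM_\hbar$.

Let $\bh$ be occupied, and let $\ell_i=X_i\circ h_i$ realize $\Delta(\bh)$. These functionals form a basis. For $\gamma\in H$, let $N(\gamma)$ be the largest modulus of a coefficient of $X\circ\gamma$ in this basis, over all $|X|\le1$. Then $N(\sigma\gamma)\le bN(\gamma)$ for $\sigma\in\Sigma$. For $p\in E_\delta(\bh)$ we have $|\ell_i(p-\lm)|\le\delta$, and so $|\gamma p-\lm|\le lN(\gamma)\delta$. By Lemma \ref{return},
\begin{equation}\label{incl}
\gamma E_\delta(\bh)\subset B_r\qquad\text{if }N(\gamma)\le4b\text{ or }\gamma=1 .
\end{equation}
If $N\le4$ on $\Sigma^m$, then $E_\delta(\bh)\subset F_m$ and we are done.

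Otherwise take a shortest word $\gamma\in\Sigma^m$ with $N(\gamma)>4$. Then (\ref{incl}) applies to $\gamma$. Replace $h_i$ by $\gamma$, for an index $i\ge1$ at which a coefficient exceeds $4$. The new tuple $\bh'$ satisfies
\[
\Delta(\bh')\ge4\Delta(\bh),\qquad E_\delta(\bh)\subset E_r(\bh').
\]
We now return from the radius $r$ to the radius $\delta$. Divide $E_r(\bh')$ into at most $q^{l+1}$ cells, according to the pieces of $B_r$ containing $h_0'p,\dots,h_l'p$. One cell $A$ has measure at least $\frac12q^{-l-1}$ for some element of $\CM_\hbar$. Choose $p\in A$, and put
\[
w_i=s(h_i'p),\qquad h_i''=w_i^{-1}h_i'w_0 .
\]
Then $h_i''\in H$ and $h_0''=1$. For $p'\in A$, the point $h_i''w_0^{-1}p'=w_i^{-1}h_i'p'$ lies in $\CN$, and its distance from $\lm$ is $|w_i^{-1}(h_i'p'-h_i'p)|\le\delta/2$. So $w_0^{-1}A\subset E_{\delta/2}(\bh'')$. Since $\CM_\hbar$ is $G$-invariant, $\bh''$ is occupied by (\ref{occ}). Moreover,
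\[
\Delta(\bh'')\ge\vartheta^{-2l}\Delta(\bh'),\qquad\|h_i''\|\le\vartheta^2\|h_i'\| .
\]

Start from $(1,\dots,1)$, where $\Delta=1$, and repeat this step. After $j$ steps, $\Delta\ge4^j\vartheta^{-2lj}$, and all entries have norm at most $b^m\vartheta^{2j}$. Hadamard's inequality gives $4^j\le b^{ml}\vartheta^{4lj}=b^{ml}2^j$. So the process stops, which proves the assertion about $F_m$.

The sets $F_m$ are compact and decreasing. Hence the sets $\{\mu\in\CM_\hbar:\mu(F_m)\ge1-\epsilon\}$ are non-empty, compact and decreasing. Any measure in their intersection has the required property. \enp

\begin{Theorem}\label{nec}
A coadjoint orbit of a connected Lie group that has an equivariant strict quantization of Berezin type is Riemannian.
\end{Theorem}

Let $\Gamma\subset H$ be finitely generated, and let $W\subset\g^*$ be the subspace of vectors with bounded $\Gamma$-orbit. We claim that $T_\lm\CO\subset W$. Suppose not. Then some $X\in\g$ vanishes on $W$ but not on $T_\lm\CO$. Multiplying $h_X$ by a cut-off function, we get a real $f\in C_c^\infty(\CO)$ that vanishes on $\CO\cap W$, with $df(\lm)\ne0$. Choose a real $g\in C_c^\infty(\CO)$ and a small $r$ such that $\{f,g\}\ge1$ on $B_r$. Then choose $\epsilon>0$ with $1-\epsilon-\epsilon\|\{f,g\}\|_\infty\ge1/2$. Finally fix $\hbar\ne0$ so small that Lemma \ref{trap} applies and the norm in (\ref{dirac}) is less than $1/2$.

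Let $F=\{p:\Gamma p\subset B_r\}$. The measures $\mu\in\CM_\hbar$ with $\mu(F)\ge1-\epsilon$ form a non-empty, compact, $\Gamma$-invariant set. Total mass is lower semicontinuous, so this set contains a measure $\mu$ of least total mass.

We show that $\mu$ is supported in $W$, by a variant of an argument of Furstenberg \cite{Fur}. Let $V\subset\g^*$ be the linear span of the support. If $V\not\subset W$, there are $\gamma_j\in\Gamma$ with $\|\gamma_j|_V\|\to\infty$, such that $\gamma_j|_V/\|\gamma_j|_V\|$ converges to a linear map $a\ne0$. For $p\in V\setminus\ker a$ the sequence $\gamma_jp$ tends to infinity. Hence any weak-$*$ limit point of the $\gamma_j\mu$ has mass at most $\mu(\CO\cap\ker a)$. This is less than $\mu(\CO)$, because the support spans $V$, and it contradicts the choice of $\mu$.

Write $\mu=\varphi\circ\Q_\hbar$. By Kadison's inequality, $\varphi(\Q_\hbar(f)^2)\le\mu(f^2)=0$. The Cauchy--Schwarz inequality then gives $\varphi([\Q_\hbar(f),\Q_\hbar(g)])=0$. By the choice of $\hbar$, it follows that $|\mu(\{f,g\})|<1/2$. But $\mu(B_r)\ge1-\epsilon$, so $\mu(\{f,g\})\ge1/2$. This contradiction proves the claim.

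Thus every finitely generated subgroup of $H$ is bounded on $T_\lm\CO$, and so preserves an inner product there. Choose such a subgroup whose space of invariant symmetric bilinear forms has the least dimension. Adjoining an element of $H$ cannot make this space smaller, so all these forms are $H$-invariant. One of them is an inner product, and it defines an invariant metric on $\CO$. \enp

Combining Proposition \ref{exist} with Theorems \ref{irred}, \ref{suff} and \ref{nec}, we arrive at the classification.

\begin{Theorem}\label{main}
For a coadjoint orbit $\CO=G\lm$ of a connected Lie group $G$, the following are equivalent.
\begin{enumerate}
\item $\CO$ has a $G$-invariant Riemannian metric.
\item There are irreducible unitary representations $U_k$ of the universal cover of $G$, for $k\ge k_0$, and unit vectors $\Psi_k$ whose rays are fixed by the stabilizer of $\lm$, such that (\ref{resol}) holds and the Berezin quantization (\ref{ber}) is strict.
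\item $\CO$ has an equivariant strict quantization of Berezin type, on some set $I$ and with some $C^*$-algebras $\A_\hbar$.
\end{enumerate}
In that case the quantization in 2 can be chosen to satisfy (\ref{e1})--(\ref{e3}). If $\CO$ is also integral, the $U_k$ can be taken to be representations of $G$.
\end{Theorem}

We close by showing that the words ``of Berezin type'' cannot be omitted from condition 3, and cannot be weakened to positivity alone. Extend the Heisenberg group by the maps $(q,p)\mapsto(tq,p/t)$, $t>0$. The plane is a coadjoint orbit of this group, and it is not Riemannian. Yet the Weyl quantization $W_\hbar$ is strict and equivariant.

To make it positive, let $\hbar=1/k<1$, and let $\gamma_t$ be the centred Gaussian probability measure with variances $\hbar t^2/2$ in $q$ and $\hbar t^{-2}/2$ in $p$. For $f\in C_c^\infty(\R^2)$ put
\[
f_\hbar=\frac1{\log(1/\hbar)}\int_0^\infty f*\gamma_t\,\frac{dt}t,\qquad\Q_\hbar(f)=W_\hbar(f_\hbar).
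\]
Each map $f\mapsto W_\hbar(f*\gamma_t)$ is an anti-Wick quantization, so $\Q_\hbar$ is positive. It is equivariant because $dt/t$ is invariant. Let $\tau=\sqrt\hbar\max(t,1/t)$. Every derivative of $f*\gamma_t-f$ is uniformly $O(\tau)$, and every derivative of $f*\gamma_t$ is uniformly $O(1/\tau)$. The set $\{\tau\le1\}$ has measure $\log(1/\hbar)$ for $dt/t$. Hence $f_\hbar\to f$ uniformly, with all derivatives. The semiclassical calculus for symbols with bounded derivatives \cite{Zwo} now gives (\ref{dirac}) and (\ref{cont}). So this is a positive equivariant strict quantization of a non-Riemannian orbit; it fails only to be contractive.

\begin{thebibliography}{99}
\bibitem{Ber} F.A. Berezin, General concept of quantization, \emph{Commun. Math. Phys.} 40 (1975) 153--174.
\bibitem{BMS} M. Bordemann, E. Meinrenken and M. Schlichenmaier, Toeplitz quantization of K\"ahler manifolds and $gl(N)$, $N\to\infty$ limits, \emph{Commun. Math. Phys.} 165 (1994) 281--296.
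\bibitem{Bor} A. Borel, \emph{Linear Algebraic Groups}, 2nd ed., Springer, 1991.
\bibitem{Cha} L. Charles, Quantization of compact symplectic manifolds, arXiv:1409.8507.
\bibitem{CP} L. Charles and L. Polterovich, Sharp correspondence principle and quantum measurements, arXiv:1510.02450.
\bibitem{Dix} J. Dixmier, \emph{$C^*$-Algebras}, North-Holland, 1977.
\bibitem{Don} S.K. Donaldson, Symplectic submanifolds and almost-complex geometry, \emph{J. Differential Geom.} 44 (1996) 666--705.
\bibitem{Duf} M. Duflo, Th\'eorie de Mackey pour les groupes de Lie alg\'ebriques, \emph{Acta Math.} 149 (1982) 153--213.
\bibitem{DKT} M. Duflo, M.S. Khalgui and P. Torasso, Alg\`ebres de Lie quasi-r\'eductives, \emph{Transform. Groups} 17 (2012) 417--470.
\bibitem{Fur} H. Furstenberg, A note on Borel's density theorem, \emph{Proc. Amer. Math. Soc.} 55 (1976) 209--212.
\bibitem{HC} Harish-Chandra, Discrete series for semisimple Lie groups II, \emph{Acta Math.} 116 (1966) 1--111.
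\bibitem{IKP} L. Ioos, D. Kazhdan and L. Polterovich, Berezin--Toeplitz quantization and the least unsharpness principle, arXiv:2003.10345.
\bibitem{ILMM} L. Ioos, W. Lu, X. Ma and G. Marinescu, Berezin--Toeplitz quantization of non-compact manifolds, arXiv:2605.19079.
\bibitem{Kob} S. Kobayashi, Irreducibility of certain unitary representations, \emph{J. Math. Soc. Japan} 20 (1968) 638--642.
\bibitem{Kor} Yu.A. Kordyukov, Berezin--Toeplitz quantization on symplectic manifolds of bounded geometry, arXiv:2105.11185.
\bibitem{Lan} N.P. Landsman, Strict quantization of coadjoint orbits, \emph{J. Math. Phys.} 39 (1998) 6372--6383, arXiv:math-ph/9807027.
\bibitem{Li} H. Li, Strict quantizations of almost Poisson manifolds, arXiv:math/0303078.
\bibitem{MM} X. Ma and G. Marinescu, Toeplitz operators on symplectic manifolds, arXiv:0806.2370.
\bibitem{MW} C.C. Moore and J.A. Wolf, Square integrable representations of nilpotent groups, \emph{Trans. Amer. Math. Soc.} 185 (1973) 445--462.
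\bibitem{MV} H. Moscovici and A. Verona, Coherent states and square integrable representations, \emph{Ann. Inst. H. Poincar\'e A} 29 (1978) 139--156.
\bibitem{Per} A.M. Perelomov, Coherent states for arbitrary Lie group, \emph{Commun. Math. Phys.} 26 (1972) 222--236.
\bibitem{Rie} M.A. Rieffel, Questions on quantization, arXiv:quant-ph/9712009.
\bibitem{Sch} P. Schmitt, Strict quantization of coadjoint orbits, \emph{J. Noncommut. Geom.} 15 (2021) 1181--1249.
\bibitem{Tuy} G.M. Tuynman, Quantization: towards a comparison between methods, \emph{J. Math. Phys.} 28 (1987) 2829--2840.
\bibitem{Zwo} M. Zworski, \emph{Semiclassical Analysis}, Amer. Math. Soc., 2012.
\end{thebibliography}
\end{document}
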